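\documentclass[12pt]{article}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the finite-order correlation length asymptotics\\
for 4-dimensional weakly self-avoiding walk and $|\varphi|^4$ spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt, Slade, Tomberg and Wallace proved that the correlation length of order $p$
has a logarithmic correction with power $\frac12\frac{n+2}{n+8}$, for the weakly coupled
4-dimensional $n$-component $|\varphi|^4$ model ($n\ge1$) and for the weakly self-avoiding
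walk ($n=0$). Their proof reworks a renormalisation group construction with new norms.
We give a short proof which uses only estimates that predate their theorem. The missing
decay comes from a convolution inequality for the walk and from the transfer operator for
the spins. The proof also gives exponential decay on the scale of the correlation length,
and a range of coupling constants that is independent of $p$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

In dimension 4, the $n$-component $|\varphi|^4$ model and the weakly self-avoiding walk
deviate from mean-field behaviour by logarithmic factors, as predicted in
\cite{LK69,BGZ73,WR73}. For $n=1$ and small coupling, this was proved by Hara and Tasaki
\cite{HT87}. For all $n\ge0$, where $n=0$ denotes the walk, a rigorous renormalisation
group method has determined the asymptotics of the susceptibility \cite{BBS-phi4,BBS-saw}
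and of the critical two-point function \cite{BBS-2pt,ST}. Bauerschmidt, Slade, Tomberg and
Wallace \cite{BSTW} then showed that, at distance $\eps$ from the critical point, the
correlation length of any order $p>0$ is asymptotic to a multiple of
$\eps^{-\frac12}(\log\eps^{-1})^{\frac12\frac{n+2}{n+8}}$.

The difficulty in that theorem lies at large distances. The earlier papers compare the
two-point function with a free two-point function of mass $m$, but the error decays only
like $|x|^{-2}$ and is not even summable. In \cite{BSTW}, the error is improved for
$|x|\ge m^{-1}$ by changing the norms of the renormalisation group, and by checking that
the estimates of \cite{BS-loc,BS-IE,BS-step} survive the change.

We show that there is no need to reopen the renormalisation group construction. The
earlier error terms are small at distances of order $m^{-1}$. Elementary positivity
properties of the two models turn this smallness into exponential decay at all larger
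distances.

\subsection{Definitions of the models}

Fix an integer $L>1$ and let $\Lambda_N=\Z^4/L^N\Z^4$. We write $|\cdot|$ for the Euclidean
norm and $(\Delta v)_x=\sum_{|e|=1}(v_{x+e}-v_x)$ for the lattice Laplacian.

\subsubsection{The $|\varphi|^4$ model}

Let $n\ge1$, $g>0$ and $\nu\in\R$. On a discrete torus $\Lambda$, the energy of
$\varphi:\Lambda\to\R^n$ is
\begin{equation}\label{e:U}
U_\Lambda(\varphi)=\sum_{x\in\Lambda}\Big(\tfrac14 g|\varphi_x|^4+\tfrac12\nu|\varphi_x|^2\Big)
+\tfrac12\sum_{\{x,y\}}|\varphi_x-\varphi_y|^2,
\end{equation}
where the last sum is over nearest-neighbour edges. Let
$Z_N(g,\nu)=\int e^{-U_{\Lambda_N}(\varphi)}d\varphi$, and let $\langle\cdot\rangle_N$ be
the associated expectation. The two-point function and the susceptibility are given by
\begin{equation}
G_{x,N}=\langle\varphi^1_0\varphi^1_x\rangle_N,\qquad
G_x(g,\nu)=\lim_{N\to\infty}G_{x,N},\qquad
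\chi(g,\nu)=\lim_{N\to\infty}\sum_{x\in\Lambda_N}G_{x,N}.
\end{equation}
These limits exist for the parameters that we consider \cite{BBS-phi4,ST}.

For every $n$ we have $G_{x,N}\ge0$. To see this, expand
$\prod_{\{x,y\}}e^{\varphi_x\cdot\varphi_y}$ in monomials. The remaining weight is even in
each variable $\varphi_x^i$, so every monomial has a nonnegative integral. Fatou's lemma
then gives $\sum_xG_x\le\chi$.

\subsubsection{Weakly self-avoiding walk}

Let $X$ be the continuous-time random walk on $\Z^4$ with generator $\Delta$, started at
$0$, with expectation $E_0$. Let $I(T)=\int_0^T\!\int_0^T\one_{X(s)=X(t)}\,ds\,dt$. For
$n=0$, we set
\begin{equation}\label{e:Gsaw}
G_x(g,\nu)=\int_0^\infty E_0\big(e^{-gI(T)}\one_{X(T)=x}\big)e^{-\nu T}dT,\qquad
\chi(g,\nu)=\sum_{x\in\Z^4}G_x(g,\nu).
\end{equation}
This $\chi$ is also the limit of the torus susceptibilities \cite[Section~2]{BBS-saw}.

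\subsubsection{Critical point and correlation length of order $p$}

Let $n\ge0$ and $\gamma=\frac{n+2}{n+8}$. For $L$ large and $g>0$ small, it is shown in
\cite{BBS-phi4,BBS-saw} that there are $\nu_c=\nu_c(g;n)$ and $A_{g,n}>0$ such that
\begin{equation}\label{e:chi}
\chi(g,\nu_c+\eps)\sim A_{g,n}\,\eps^{-1}(\log\eps^{-1})^{\gamma}\qquad(\eps\downarrow0).
\end{equation}
By \cite{BBS-2pt,ST}, the critical two-point function is asymptotic to
$(1+z_0^c)(-\Delta)^{-1}_{0x}$ as $|x|\to\infty$, for a constant $z_0^c=O(g)$. We write
$\tilde A_{g,n}=A_{g,n}/(1+z_0^c)$.

For $p>0$, the correlation length of order $p$ and the constant ${\sf c}_p$ are defined by
\begin{equation}
\xi_p(g,\nu)^p=\frac{1}{\chi(g,\nu)}\sum_{x\in\Z^4}|x|^pG_x(g,\nu),\qquad
{\sf c}_p^p=\int_{\R^4}|x|^p(-\Delta_{\R^4}+1)^{-1}_{0x}\,dx .
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\ge0$. Let $L$ be sufficiently large, and then let $g>0$ be sufficiently small. For
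every $p>0$, as $\eps\downarrow0$,
\begin{equation}\label{e:main}
\xi_p(g,\nu_c+\eps)\sim{\sf c}_p\,\tilde A_{g,n}^{\frac12}\,
\eps^{-\frac12}(\log\eps^{-1})^{\frac12\frac{n+2}{n+8}} .
\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{BSTW}, except that there $L$ and $g$ must be chosen depending
on $p$. Our proof also bounds the exponential correlation length from above by a multiple
of the right-hand side of \eqref{e:main}; see Proposition~\ref{prop:tail}. For $n=1$, such
a bound and a matching lower bound are in \cite{HT87}.

The theorem of \cite{BSTW} was extended to walks with contact attraction in \cite{BSW},
and a renormalisation group map with stronger decay estimates is constructed in
\cite{Park}. Both papers work inside the renormalisation group. An analogue of
\eqref{e:main} for self-avoiding walk in dimensions $d\ge5$ is in \cite{LS}.

We treat walks and spins by separate arguments, and each has precedents. For the walk, we
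use a finite-size criterion in the spirit of Simon and Lieb \cite{Simon,Lieb}. It is a
spatially localised form of the finite-difference inequality that Duminil-Copin, Markar,
Panis and Slade \cite{DMPS} use to move bounds towards the critical point in high
dimensions. The localisation is what overcomes the logarithmic losses of dimension 4.

For the spins, we use the principle that a small finite-size defect in torus partition
functions is raised to a power when the torus is enlarged. This idea comes from the OpenAI
preprints on the Haldane gap and on planar $O(n)$ models \cite{OAI-H,OAI-O3}, and Grover
\cite{Grover} extended it to higher dimensions. We prove in full the versions of both
tools that we need.

\subsection{The non-interacting model}

For $g=0$ and all $n\ge0$, the two-point function is $G_x(0,m^2)=(-\Delta+m^2)^{-1}_{0x}$.
Its normalisation $Q_x=m^2G_x(0,m^2)$ is a probability distribution on $\Z^4$. The
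following routine facts are proved in Appendix~\ref{app:free}.

\begin{prop}\label{prop:free}
Let $0<m\le1$.
\begin{enumerate}
\item[(i)] $\sum_xe^{m|x|/4}Q_x\le16$.
\item[(ii)] For every $p>0$, $\sum_x|mx|^pQ_x\to{\sf c}_p^p$ as $m\downarrow0$.
\item[(iii)] For $n\ge1$, there is a number $f^0(m)$ such that
$\log Z_N(0,m^2)=f^0(m)|\Lambda_N|+O(m^{-1}L^{-N})$, uniformly in $m$ and $N$.
\end{enumerate}
\end{prop}

\section{Proof of main result}\label{sec:main}

In this section, we state the earlier results that we use, and reduce
Theorem~\ref{thm:main} to a tail bound. From now on $n,L,g$ are fixed, $\nu=\nu_c+\eps$,
and $\eps>0$ is small. Constants may depend on $n,L,g$, but not on $\eps,x,N$.

Together with \eqref{e:chi}, the following theorem is our only input from the
renormalisation group.

\begin{theorem}[\cite{BBS-phi4,BBS-saw,ST}]\label{thm:input}
Let $n\ge0$, let $L$ be large and let $g>0$ be small. For small $\eps>0$, there are
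$m=m(\eps)>0$ and $z_0=z_0(\eps)$ with the following properties, where $\ell=\log m^{-1}$.
\begin{enumerate}
\item[(i)] $\chi(g,\nu)=(1+z_0)m^{-2}$, and $z_0\to z_0^c$ as $\eps\downarrow0$. Hence, by
\eqref{e:chi},
\begin{equation}\label{e:m}
m^2\sim\tilde A_{g,n}^{-1}\,\eps\,(\log\eps^{-1})^{-\gamma}.
\end{equation}
\item[(ii)] For $x\ne0$,
\begin{equation}\label{e:local}
\left|\frac{G_x(g,\nu)}{1+z_0}-G_x(0,m^2)\right|
\le\frac{O(1)}{|x|^2\log(2+\min\{|x|,m^{-1}\})}.
\end{equation}
\item[(iii)] For $n\ge1$, there is a number $u=u(\eps)$ such that, whenever
$L^{N-1}\ge m^{-1}$,
\begin{equation}\label{e:ZN}
\log Z_N(g,\nu)=\log Z_N(0,m^2)+u|\Lambda_N|+O(\ell^{-1}).
\end{equation}
\end{enumerate}
\end{theorem}

We indicate where these statements are found. Part (i) is the identity through which
\eqref{e:chi} is proved in \cite{BBS-phi4,BBS-saw}. The other two parts appear in terms of
a running coupling constant $\bar g_j$, which obeys
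$\bar g_j=O(1/\log(2+\min\{L^j,m^{-1}\}))$.

For part (ii), it is shown in \cite{ST} that the left-hand side of \eqref{e:local} is at
most $O(\bar g_j)(G_x(0,m^2)+G_x(0,0))$, where $L^j$ is comparable to $|x|$. Both Green
functions are $O(|x|^{-2})$. This is the estimate recalled in \cite[(2.5)--(2.7)]{BSTW} as
the starting point of that paper.

Part (iii) is the estimate by which \cite{BBS-phi4} constructs the pressure (Theorem~1.2(i)
there). After the field is rescaled by $(1+z_0)^{1/2}$, that paper gives
\[
\frac{Z_N(g,\nu)}{Z_N(0,m^2)}=(1+z_0)^{n|\Lambda_N|/2}e^{-u_N|\Lambda_N|}(1+K_N),
\quad K_N=O(\bar g_N^3),\quad u_N=u_\infty+O(L^{-4N}\bar g_N),
\]
with $u_\infty$ independent of $N$. So \eqref{e:ZN} holds with
$u=\frac n2\log(1+z_0)-u_\infty$.

The error in \eqref{e:local} is not summable in $x$, and the error in \eqref{e:ZN} does not
decay with $N$. All the decay that we need is supplied by the next proposition, in which
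\[
P_x=G_x(g,\nu)/\chi(g,\nu).
\]

\begin{prop}\label{prop:tail}
Let $n\ge0$. There are $c,C>0$ such that, for all small $\eps>0$ and all $s\ge0$,
\begin{equation}\label{e:tail}
\sum_{|x|\ge s}P_x\le Ce^{-cms}.
\end{equation}
\end{prop}

Proposition~\ref{prop:tail} is proved in Section~\ref{sec:walk} for $n=0$, and in
Section~\ref{sec:spin} for $n\ge1$. We use \eqref{e:local} only through the following
lemma.

\begin{lemma}\label{lem:TV}
For all $n\ge0$, $\sum_x|P_x-Q_x|=O(\ell^{-3/4})$.
\end{lemma}

\begin{proof}
Since $\sum_xP_x\le1=\sum_xQ_x$, the sum is at most $2\sum_x(Q_x-P_x)_+$. Let
$r=\ell^{1/8}m^{-1}$.

For $x=0$ and for $|x|>r$, we use $(Q_x-P_x)_+\le Q_x$. By Proposition~\ref{prop:free}(i),
these terms contribute at most $O(m^2)+16e^{-\ell^{1/8}/4}$.

For the other terms, Theorem~\ref{thm:input}(i) shows that $|P_x-Q_x|$ is $m^2$ times the
left-hand side of \eqref{e:local}. We have $\sum_{0<|x|\le s}|x|^{-2}=O(s^2)$. So the terms
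with $0<|x|\le m^{-1/2}$ contribute $O(m)$, and those with $m^{-1/2}<|x|\le r$ contribute
$O(m^2r^2\ell^{-1})=O(\ell^{-3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p>0$. By Propositions~\ref{prop:free}(i) and~\ref{prop:tail}, the sum
$\sum_x|mx|^{2p}(P_x+Q_x)$ stays bounded as $\eps\downarrow0$. The Cauchy--Schwarz
inequality and Lemma~\ref{lem:TV} therefore give
\[
\sum_x|mx|^p|P_x-Q_x|
\le\Big(\sum_x|mx|^{2p}(P_x+Q_x)\Big)^{1/2}\Big(\sum_x|P_x-Q_x|\Big)^{1/2}\to0 .
\]
By Proposition~\ref{prop:free}(ii), it follows that
$(m\xi_p)^p=\sum_x|mx|^pP_x\to{\sf c}_p^p$. With \eqref{e:m}, this is \eqref{e:main}.
\end{proof}

\section{Tail bound for the weakly self-avoiding walk}\label{sec:walk}

In this section $n=0$, and we omit $g$ from the notation. We prove
Proposition~\ref{prop:tail} by an induction which passes from $64\eps$ to $\eps$. Cutting a
walk in two costs a factor of order $\eps\chi$, which grows like $\ell^{1/4}$. We therefore
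cut the walk only when it is far from the origin, where Lemma~\ref{lem:TV} provides a
compensating factor $\ell^{-3/4}$.

\subsection{Convolution inequalities}

\begin{lemma}\label{lem:conv}
Let $\nu>\nu_c$, $\rho>0$ and $B\subset\Z^4$. Write $G=G(\nu)$ and $G'=G(\nu+\rho)$. There
is a function $H$ on $\Z^4$, with $0\le H\le G$, such that
\begin{align}
G&\le H+\rho\,(H\one_{B^c})*G,\label{e:conv1}\\
H&\le G'+\rho\,(G\one_B)*G'.\label{e:conv2}
\end{align}
\end{lemma}

\begin{proof}
Let $J(t)=\int_0^t\one_{X(s)\notin B}\,ds$. Define $H_x$ by inserting the factor
$e^{-\rho J(T)}$ into the expectation in \eqref{e:Gsaw}. Then $0\le H\le G$. The
fundamental theorem of calculus, applied to $e^{-\rho J(t)}$ and to $e^{\rho(t-J(t))}$,
gives
\begin{align*}
1&=e^{-\rho J(T)}+\rho\int_0^Te^{-\rho J(t)}\one_{X(t)\notin B}\,dt,\\
e^{-\rho J(T)}&=e^{-\rho T}+\rho\int_0^Te^{-\rho J(t)}\one_{X(t)\in B}\,e^{-\rho(T-t)}\,dt .
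\end{align*}
We multiply each identity by $e^{-gI(T)-\nu T}\one_{X(T)=x}$, take the expectation, and
integrate over $T$. Inside the $t$-integrals, we bound $I(T)$ below by the sum of the
self-intersection times of $X|_{[0,t]}$ and of $X|_{[t,T]}$. The Markov property at time
$t$ then factorises the expectation.

The first identity yields \eqref{e:conv1}. The second yields $H\le G'+\rho(H\one_B)*G'$,
which implies \eqref{e:conv2}.
\end{proof}

\subsection{The induction}

For $v:\Z^4\to[0,\infty)$ and $a\ge0$, let $\|v\|_a=\sum_xe^{a|x|}v_x$. Then
$\|v*w\|_a\le\|v\|_a\|w\|_a$. In the next lemma, $G,\chi,m$ are evaluated at $\nu_c+\eps$,
and $G',\chi',m'$ are evaluated at $\nu_c+64\eps$.

\begin{lemma}\label{lem:step}
There is an $\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$ and all
$c\in(0,\frac1{28}]$,
\[
\|G'\|_{cm'}\le20\chi'\quad\text{implies}\quad\|G\|_{cm}\le20\chi .
\]
\end{lemma}

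\begin{proof}
All constants in this proof are independent of $c$. Let $\rho=63\eps$ and $a=cm$. By
\eqref{e:chi} and \eqref{e:m}, for small $\eps$ we have $\rho\chi=O(\ell^{1/4})$ and
$m'\ge7m$. Also $\chi'\le\chi$ and $7a\le m/4$. The hypothesis and
Proposition~\ref{prop:free}(i) thus give
\begin{equation}\label{e:7a}
\|G'\|_{7a}\le20\chi,\qquad\|Q\|_{7a}\le16 .
\end{equation}
Define $R$ by $e^{aR}=\ell^{1/8}$, and let $B=\{x:|x|\le R\}$. Since
$\|v\one_{B^c}\|_a\le e^{-6aR}\|v\|_{7a}$, it follows from \eqref{e:7a} that
\begin{equation}\label{e:outside}
\|G'\one_{B^c}\|_a\le20\ell^{-3/4}\chi,\qquad\|Q\one_{B^c}\|_a\le16\ell^{-3/4}.
\end{equation}

Let $H$ be given by Lemma~\ref{lem:conv}. We estimate it in three regions. In the first
two, we use $H\le G\le\chi(Q+|P-Q|)$ and Lemma~\ref{lem:TV}. For small $\eps$, this gives
\begin{align}
\|H\one_B\|_a\le\|G\one_B\|_a&\le\big(16+\ell^{1/8}O(\ell^{-3/4})\big)\chi\le17\chi,
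\label{e:H1}\\
\|H\one_{R<|x|\le2R}\|_a&\le\big(16\ell^{-3/4}+\ell^{1/4}O(\ell^{-3/4})\big)\chi
=O(\ell^{-1/2})\chi.\label{e:H2}
\end{align}
If $|x|>2R$ and $y\in B$, then $x$ and $x-y$ both lie outside $B$. Hence \eqref{e:conv2},
\eqref{e:outside} and \eqref{e:H1} give
\begin{equation}\label{e:H3}
\|H\one_{|x|>2R}\|_a\le\big(1+\rho\|G\one_B\|_a\big)\|G'\one_{B^c}\|_a
=O(\ell^{1/4}\ell^{-3/4})\chi=O(\ell^{-1/2})\chi .
\end{equation}
By \eqref{e:H1}--\eqref{e:H3}, we can choose $\eps_0$ so that, for $\eps\le\eps_0$,
\[
\|H\|_a\le18\chi,\qquad\rho\|H\one_{B^c}\|_a=O(\ell^{-1/4})\le\tfrac1{10}.
\]

Finally, let $Y_M=\sum_xe^{a\min\{|x|,M\}}G_x$, which is finite because $\chi$ is. The
truncated weight is still submultiplicative, so \eqref{e:conv1} gives
$Y_M\le18\chi+\frac1{10}Y_M$. Thus $Y_M\le20\chi$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail} for $n=0$]
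Fix $\eps_0$ as in Lemma~\ref{lem:step}, small enough that $m\le1$ for $\eps\le64\eps_0$.
To start the induction, we need some exponential moment at $\eps_0$.

The number of steps of $X$ up to time $T$ is Poisson with mean $8T$, so
$E_0e^{|X(T)|}\le e^{14T}$ and $\|G(15)\|_1\le1$. H\"older's inequality in \eqref{e:Gsaw}
gives, for $\theta\in(0,1)$,
\[
\big\|G\big((1-\theta)\nu_1+15\theta\big)\big\|_\theta\le\chi(\nu_1)^{1-\theta}\|G(15)\|_1^\theta .
\]
We take $\nu_1=\nu_c+\eps_0/2$ and $\theta$ small. Since $G$ is decreasing in $\nu$, we
conclude that $\|G(\nu_c+\eps_0)\|_\theta<\infty$.

By dominated convergence, there is then a $c\in(0,\frac1{28}]$ with
\[
\sum_x(e^{c|x|}-1)G_x(\nu_c+\eps_0)\le\chi(\nu_c+64\eps_0).
\]
By monotonicity in $\nu$, this implies $\|G\|_{cm}\le2\chi$ for all
$\eps\in[\eps_0,64\eps_0]$. Repeated use of Lemma~\ref{lem:step} now gives
$\|G\|_{cm}\le20\chi$ for all $\eps\in(0,64\eps_0]$. Markov's inequality yields
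\eqref{e:tail}.
\end{proof}

\section{Tail bound for the $|\varphi|^4$ model}\label{sec:spin}

In this section $n\ge1$. We show that \eqref{e:ZN} forces the transfer operator to have a
spectral gap of at least a multiple of $m$, uniformly in the volume.

\subsection{The transfer operator}

Let $\Sigma$ be a 3-dimensional rectangular torus with sides at least $3$, and let
$U_\Sigma$ be given by \eqref{e:U}. Let $\T$ be the operator on $L^2((\R^n)^\Sigma)$ with
kernel
\[
\T(\phi,\phi')=\exp\Big(-\tfrac12U_\Sigma(\phi)-\tfrac12\sum_{y\in\Sigma}|\phi_y-\phi'_y|^2
-\tfrac12U_\Sigma(\phi')\Big).
\]
It is self-adjoint and Hilbert--Schmidt. It is positive definite, because a Gaussian has a
positive Fourier transform. Let $\lambda_0\ge\lambda_1\ge\cdots>0$ be its eigenvalues, and
for $t\ge2$ let
\[
S_\Sigma(t)=\sum_{j\ge1}(\lambda_j/\lambda_0)^t .
\]

For $t\ge3$, the partition function on $(\Z/t\Z)\times\Sigma$ is
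$\operatorname{Tr}\T^t=\lambda_0^t(1+S_\Sigma(t))$. Let $f(t,\Sigma)$ be its logarithm
divided by the volume. Then
\begin{equation}\label{e:f}
f(t,\Sigma)=f(\infty,\Sigma)+\frac{\log(1+S_\Sigma(t))}{t|\Sigma|},\qquad
f(\infty,\Sigma)=\frac{\log\lambda_0}{|\Sigma|}.
\end{equation}
In particular, $f$ is non-increasing in $t$. By symmetry, it is non-increasing in each of
the four side lengths. Its infimum over all tori is therefore
$f_\infty=\lim_{N\to\infty}|\Lambda_N|^{-1}\log Z_N(g,\nu)$. We define the finite-size
defect by
\[
\delta_N=\log Z_N(g,\nu)-f_\infty|\Lambda_N|\ge0 .
\]
By \eqref{e:ZN} and Proposition~\ref{prop:free}(iii), we have $f_\infty=f^0(m)+u$, and
\begin{equation}\label{e:delta}
\delta_N=O(m^{-1}L^{-N})+O(\ell^{-1})\qquad\text{whenever }L^{N-1}\ge m^{-1}.
\end{equation}

\subsection{The spectral gap}

\begin{lemma}\label{lem:gap}
Suppose that $L^{N_0}\ge3$ and that $\delta_N\le\frac1{60}L^{-12}$ for all $N\ge N_0$. If
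$N\ge N_0$ and all sides of $\Sigma$ lie in $[L^N,L^{N+2}]$, then
\[
S_\Sigma(L^N)\le\exp(-L^{N-N_0}).
\]
\end{lemma}

\begin{proof}
Let $D_N=\sup_{M\ge N}\delta_M$ and $\eta_N=2L^6D_N$. For $N$ and $\Sigma$ as in the
statement, \eqref{e:f} and the monotonicity of $f$ give
\[
\log(1+S_\Sigma(L^N))\le L^N|\Sigma|\big(f(L^N,\Sigma)-f_\infty\big)
\le L^N|\Sigma|\,L^{-4N}\delta_N\le L^6\delta_N\le1 .
\]
We use $e^y-1\le2y$ for $y\in[0,1]$, and $\sum_ja_j^L\le(\sum_ja_j)^L$ for $a_j\ge0$, to
obtain
\begin{equation}\label{e:S}
S_\Sigma(L^N)\le\eta_N,\qquad S_\Sigma(L^{N+1})\le\eta_N^L .
\end{equation}

Now enlarge $\Lambda_{N+1}$ to $\Lambda_{N+2}$ one side at a time. At each of the four
steps, the cross-section has its sides in $\{L^{N+1},L^{N+2}\}$. By \eqref{e:f} and
\eqref{e:S}, each step decreases $f$ by at most $L^{-4(N+1)}\eta_N^L$. Adding the four
steps and multiplying by $L^{4(N+1)}$, we find that
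\[
\delta_{N+1}-L^{-4}\delta_{N+2}\le4\eta_N^L .
\]
We apply this with every $M\ge N$ in place of $N$, and use $\eta_M\le\eta_N$. This gives
$D_{N+1}\le4\eta_N^L+L^{-4}D_{N+1}$, and hence $D_{N+1}\le5\eta_N^L$.

With $b=10L^6$, it follows that $b\eta_{N+1}\le b^2\eta_N^L\le(b\eta_N)^L$. By hypothesis,
$b\eta_{N_0}\le\frac13<e^{-1}$. Therefore $\eta_N\le\exp(-L^{N-N_0})$, and the first bound
of \eqref{e:S} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail} for $n\ge1$]
By \eqref{e:delta}, there is a constant $K\ge L$ such that, for small $\eps$, we have
$\delta_N\le\frac1{60}L^{-12}$ whenever $mL^N\ge K$. Let $N_0$ be the least such $N$, and
let $\mu=L^{-N_0}$. Then $\mu\ge m/(KL)$. We will show that, for all integers $s\ge0$,
\begin{equation}\label{e:half}
\sum_{x:\,x_1\ge s}G_x\le e^{-\mu s}\chi .
\end{equation}
Since $|x|\le2\max_i|x_i|$, lattice symmetry then gives \eqref{e:tail} with $C=8$ and
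$c=1/(2KL)$.

Fix $\eps$. Let $N>N_0$ and $r=L^N$, and write $\Lambda_N=(\Z/r\Z)\times\Sigma$. We divide
$\T$ by a constant so that $\lambda_0=1$. Lemma~\ref{lem:gap}, applied with $N-1$, gives
\begin{equation}\label{e:gap}
S_\Sigma(r/L)\le e^{-\mu r/L},\qquad\text{and hence}\qquad\lambda_1\le e^{-\mu}.
\end{equation}
Let $(\psi_j)$ be real orthonormal eigenfunctions of $\T$. Each is bounded by a multiple
of $e^{-U_\Sigma/2}$. Let $\Phi(\phi)=|\Sigma|^{-1/2}\sum_{y\in\Sigma}\phi_y^1$. For
$0\le t\le r/4$, translation invariance and the trace formula give
\begin{equation}\label{e:F}
F_N(t):=\sum_{x\in\Lambda_N:\,x_1=t}G_{x,N}
=\frac1{1+S_\Sigma(r)}\sum_{j\ge0}\lambda_j^{r-t}\,(\Phi\psi_j,\T^t\Phi\psi_j).
\end{equation}
Every term in the last sum is nonnegative. Let $F_N^0(t)$ be the contribution of $j=0$.

The eigenvalue $\lambda_0$ is simple by \eqref{e:gap}, and $\T$ commutes with
$\phi\mapsto-\phi$. So $\psi_0^2$ is even, and $\Phi\psi_0$ is orthogonal to $\psi_0$. By
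\eqref{e:gap}, for $s,t\ge0$ with $s+t\le r/4$,
\begin{equation}\label{e:ground}
F_N^0(t+s)\le e^{-\mu s}F_N^0(t)\le e^{-\mu s}F_N(t).
\end{equation}

For the terms with $j\ge1$, we use
$(\Phi\psi_j,\T^t\Phi\psi_j)\le\|\Phi\psi_j\|^2\le\|\Phi^2\psi_j\|$, in the $L^2$ norm. We
also use the identity
$\sum_j\lambda_j^r\|\Phi^2\psi_j\|^2=(1+S_\Sigma(r))\langle\Phi^4\rangle_N$, where $\Phi$ is
evaluated on the slice $x_1=0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{e:excited}
F_N(t)-F_N^0(t)\le S_\Sigma(r-2t)^{1/2}\langle\Phi^4\rangle_N^{1/2}
\le e^{-\mu r/(2L)}\,r^3\,\langle|\varphi_0|^4\rangle_N^{1/2}.
\end{equation}
To bound the last factor, we integrate by parts in $\varphi_0$ to obtain
\[
g\langle|\varphi_0|^4\rangle_N+\nu\langle|\varphi_0|^2\rangle_N
+\langle\varphi_0\cdot(-\Delta\varphi)_0\rangle_N=n .
\]
The third term is nonnegative by translation invariance, so
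$g\langle|\varphi_0|^4\rangle_N\le n+|\nu|\langle|\varphi_0|^4\rangle_N^{1/2}$. Thus
$\langle|\varphi_0|^4\rangle_N$ is bounded in $N$, and the right-hand side of
\eqref{e:excited} tends to zero as $N\to\infty$.

By \eqref{e:ground} and \eqref{e:excited}, $F_N(t+s)\le e^{-\mu s}F_N(t)+o(1)$ for fixed
$s$ and $t$. We sum over $0\le t\le M$ and apply Fatou's lemma, to get
\[
\sum_{x:\,s\le x_1\le s+M}G_x\le\liminf_{N\to\infty}\sum_{t=0}^MF_N(t+s)
\le e^{-\mu s}\lim_{N\to\infty}\sum_{x\in\Lambda_N}G_{x,N}=e^{-\mu s}\chi .
\]
Letting $M\to\infty$ gives \eqref{e:half}.
\end{proof}

\appendix
\section{Estimates for the free field}\label{app:free}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
(i) The distribution $Q$ is that of $X$ at an independent exponential time of rate $m^2$.
For $m\le1$ and each coordinate $i$, we therefore have
\[
\sum_xe^{\pm mx_i/2}Q_x=\frac{m^2}{m^2-2(\cosh(m/2)-1)}\le2 .
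\]
The claim follows from $e^{m|x|/4}\le\sum_{i=1}^4(e^{mx_i/2}+e^{-mx_i/2})$.

(ii) Let $\omega(k)=2\sum_{i=1}^4(1-\cos k_i)$. Under $Q$, the characteristic function of
$mx$ is $m^2/(m^2+\omega(mk))$. As $m\downarrow0$ it converges to $1/(1+|k|^2)$, which is
the characteristic function of the probability density $(-\Delta_{\R^4}+1)^{-1}_{0x}$.
L\'evy's theorem gives weak convergence, and (i) gives uniform integrability of $|mx|^p$.

(iii) Let $r=L^N$ and $h(k)=\log(\omega(k)+m^2)$, and let $\hat h$ denote the Fourier
coefficients of $h$. Gaussian integration and Poisson summation give
\[
\log Z_N(0,m^2)=\frac n2\sum_{k\in\frac{2\pi}r\Lambda_N}\big(\log2\pi-h(k)\big)
=\frac n2\,r^4\Big(\log2\pi-\sum_{y\in\Z^4}\hat h(ry)\Big).
\]
On $[-\pi,\pi]^4$, the function $\omega(k)+m^2$ is comparable to $(|k|+m)^2$. The first
derivatives of $\omega$ are $O(|k|)$, and its higher derivatives are bounded. Hence
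$|\partial_i^5h(k)|=O((|k|+m)^{-5})$, whose integral is $O(m^{-1})$.

Five integrations by parts, in the direction of the largest coordinate of $x$, now give
$|\hat h(x)|=O(m^{-1}|x|^{-5})$. The terms with $y\ne0$ thus contribute $O(m^{-1}r^{-1})$,
and the claim holds with $f^0(m)=\frac n2(\log2\pi-\hat h(0))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS-phi4}
R.~Bauerschmidt, D.C. Brydges, and G.~Slade.
Scaling limits and critical behaviour of the 4-dimensional $n$-component $|\varphi|^4$
spin model. \emph{J. Stat. Phys.}, \textbf{157}:692--742, (2014).

\bibitem{BBS-2pt}
R.~Bauerschmidt, D.C. Brydges, and G.~Slade.
Critical two-point function of the 4-dimensional weakly self-avoiding walk.
\emph{Commun. Math. Phys.}, \textbf{338}:169--193, (2015).

\bibitem{BBS-saw}
R.~Bauerschmidt, D.C. Brydges, and G.~Slade.
Logarithmic correction for the susceptibility of the 4-dimensional weakly self-avoiding
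walk: a renormalisation group analysis.
\emph{Commun. Math. Phys.}, \textbf{337}:817--877, (2015).

\bibitem{BSTW}
R.~Bauerschmidt, G.~Slade, A.~Tomberg, and B.C. Wallace.
Finite-order correlation length for 4-dimensional weakly self-avoiding walk and
$|\varphi|^4$ spins. \emph{Ann. Henri Poincar\'e}, \textbf{18}:375--402, (2017).
Numbering as in arXiv:1511.02790v2.

\bibitem{BSW}
R.~Bauerschmidt, G.~Slade, and B.C. Wallace.
Four-dimensional weakly self-avoiding walk with contact self-attraction.
arXiv:1610.08573, (2016).

\bibitem{BGZ73}
E.~Br\'ezin, J.C. Le~Guillou, and J.~Zinn-Justin.
Approach to scaling in renormalized perturbation theory.
\emph{Phys. Rev. D}, \textbf{8}:2418--2430, (1973).

\bibitem{BS-loc}
D.C. Brydges and G.~Slade.
A renormalisation group method. II. Approximation by local polynomials.
\emph{J. Stat. Phys.}, \textbf{159}:461--491, (2015).

\bibitem{BS-IE}
D.C. Brydges and G.~Slade.
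A renormalisation group method. IV. Stability analysis.
\emph{J. Stat. Phys.}, \textbf{159}:530--588, (2015).

\bibitem{BS-step}
D.C. Brydges and G.~Slade.
A renormalisation group method. V. A single renormalisation group step.
\emph{J. Stat. Phys.}, \textbf{159}:589--667, (2015).

\bibitem{DMPS}
H.~Duminil-Copin, A.~Markar, R.~Panis, and G.~Slade.
A random walk approach to high-dimensional critical phenomena.
arXiv:2605.21438, (2026).

\bibitem{Grover}
T.~Grover.
Extensions of the Haldane gap proof: higher dimensions, near degeneracy, fermions and
tensor-network states. arXiv:2611.07400, (2026).

\bibitem{HT87}
T.~Hara and H.~Tasaki.
A rigorous control of logarithmic corrections in four dimensional $\varphi^4$ spin systems.
II. Critical behaviour of susceptibility and correlation length.
\emph{J. Stat. Phys.}, \textbf{47}:99--121, (1987).

\bibitem{LK69}
A.I. Larkin and D.E. Khmel'nitski\u{\i}.
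Phase transition in uniaxial ferroelectrics.
\emph{Soviet Physics JETP}, \textbf{29}:1123--1128, (1969).

\bibitem{Lieb}
E.H. Lieb.
A refinement of Simon's correlation inequality.
\emph{Commun. Math. Phys.}, \textbf{77}:127--135, (1980).

\bibitem{LS}
Y.~Liu and G.~Slade.
Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation.
arXiv:2605.15545, (2026).

\bibitem{OAI-H}
OpenAI.
The periodic spin-one Haldane gap.
Preprint, \texttt{github.com/openai/math}, (2026).

\bibitem{OAI-O3}
OpenAI.
The canonical massive continuum limit of the two-dimensional $O(3)$ model.
Preprint, \texttt{github.com/openai/math}, (2026).

\bibitem{Park}
J.~Park.
A renormalisation group map for short- and long-ranged weakly coupled $|\varphi|^4$ models
in $d\ge4$ at and above the critical point. arXiv:2511.03495, (2025).

\bibitem{Simon}
B.~Simon.
Correlation inequalities and the decay of correlations in ferromagnets.
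\emph{Commun. Math. Phys.}, \textbf{77}:111--126, (1980).

\bibitem{ST}
G.~Slade and A.~Tomberg.
Critical correlation functions for the 4-dimensional weakly self-avoiding walk and
$n$-component $|\varphi|^4$ model.
\emph{Commun. Math. Phys.}, \textbf{342}:675--737, (2016).

\bibitem{WR73}
F.J. Wegner and E.K. Riedel.
Logarithmic corrections to the molecular-field behavior of critical and tricritical systems.
\emph{Phys. Rev. B}, \textbf{7}:248--256, (1973).

\end{thebibliography}

\end{document}
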